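\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tT}{\mathcal T}
\newcommand{\tG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}[1]{\langle #1\rangle}

\begin{document}

\title[Powers of supertropical matrices]{Powers of supertropical matrices:\\ sharp bounds for the stability index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the powers of an $n\times n$ supertropical matrix stabilize. From the exponent $n^2-n+2$ on, and in general no earlier, the powers are a sum of at most $n$ sequences that are periodic up to tangible scalars. This gives a formula for the stability index of an irreducible matrix, and transience bounds with optimal leading constants for all matrices. The bounds also improve those known over the max-plus algebra. For instance, the longest transient of an irreducible matrix with integer entries in $[0,M]$ is $\frac{2}{27}(n+1)^3M+O(nM+n^2)$.
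\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the stabilization theorem of Izhakian and Rowen \cite{IR3} for powers of supertropical matrices. Our aim is to say at which power the stabilization takes place.

Supertropical algebra \cite{IR1} refines the max-plus algebra by recording ties: a maximum that is attained twice becomes a \textbf{ghost}. Thus an entry of $A^t$ gives the largest weight of a path of length $t$ between two vertices of the digraph of $A$, and for tangible $A$ it also tells whether the best path is unique. The main result of \cite{IR3}, Theorem~5.7 there, is that some power $A^m$ is in \textbf{tangibly stable block triangular form}, which means that squaring $A^m$ multiplies each of its blocks by a tangible scalar. The least such $m$ is the \textbf{stability index}. The eigenspace decomposition of \cite[\S6]{IR3} applies to this power, and powers are used for a similar purpose in \cite{NR}. No bound on $m$ can depend on $n$ alone \cite[Example~5.8]{IR3}, and we know of no estimate for it in the supertropical literature.

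More is known over the max-plus algebra. The powers of an irreducible matrix are periodic up to a scalar from some point on \cite{CDQV}, and this point is called the \textbf{transient}. For an arbitrary matrix, Nachtigall \cite{Na} wrote $A^t$ as a sum of at most $n$ such sequences, valid for $t\ge 3n^2$; see also \cite{SS}. Merlet, Nowak and Sergeev \cite{MNS} lowered this threshold to Wielandt's number $(n-1)^2+1$, which is optimal.

The transient itself depends on the entries. Suppose that $A$ is irreducible, with finite entries in $[0,M]$. Let $\Delta$ be the gap between the largest cycle mean and the largest mean of a cycle disjoint from all the cycles that attain it. Hartmann and Arguelles \cite{HA} bounded the transient by $\max\{2n^2,\,2n^2M/\Delta\}$, and gave examples where it is at least about $\frac19n^2M/\Delta$; cf.~the survey \cite{NC}. The coefficient $2n^2$ of $M/\Delta$ was lowered to $n^2-n+1$ in \cite[\S4]{MNS}. (These papers and \cite{KMNS} also give bounds in terms of further parameters, which we do not use.) For integer entries $1/\Delta\le n^2/4$, so these bounds are $O(n^4M)$. The order $n^3M$ was known to be the right one for the orbit of a fixed vector with finite entries \cite{CFN}.

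None of these results detects ghosts, for which one has to find a \emph{second} optimal path of controlled length. We do this in Lemma~\ref{second}, and obtain the following results for $n\ge2$.
\begin{enumerate}
\item[(a)] Over any supertropical semifield, Nachtigall's expansion holds for all $t\ge n^2-n+2$. This threshold is the best possible for every $n$ (Theorem~\ref{expansion} and Example~\ref{wielandt}).
\smallskip

\item[(b)] Over the extended tropical semiring, the powers of $A$ have an explicit period $\gamma$, read off the digraph, from a transient $\tau$ on. The stability index is a multiple of $\gamma$ and is at most $\gamma\lceil\tau/\gamma\rceil$, with equality when $A$ is irreducible (Theorem~\ref{index}).
\smallskip

\item[(c)] When the values of the nonzero entries lie in $[0,M]$, the transient $\tau$ is bounded as follows (Theorems~\ref{irr} and~\ref{red}). Here $\Delta_0$ is the least positive difference between the means of two disjoint simple cycles.
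\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{l|c|c}
 & \text{real values} & \text{integer values}\\ \hline
\text{irreducible} & \frac{(n+3)^2}{8}\cdot\frac M\Delta+\frac32n^2 & \frac{2}{27}(n+1)^3M+n^2\\
\text{arbitrary} & \big(\frac{n^2}{4}+2n\big)\frac M{\Delta_0}+n^2 & \frac{27}{1024}n^4M+2n^3M
\end{array}
\]
None of the constants $\frac18$, $\frac2{27}$, $\frac14$, $\frac{27}{1024}$ can be lowered. The coefficient $(n+3)^2/8$ is exactly optimal whenever $n\equiv1\pmod 4$.
\end{enumerate}

Part (c), including its sharpness, holds over the max-plus algebra as well. There it closes the gap between the constants $\frac19$ and $1$ above, and it removes a factor $n$ from the bound for irreducible integer matrices. The lower order terms in (c) are not determined here. Also, a reducible matrix can have a stable power before its transient is over (Remark~\ref{accident}), so in the reducible case our lower bounds concern the exponents at which stability is permanent.

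Removing one cycle at a time is Nachtigall's idea. Shortening a path by deleting cycles whose lengths sum to zero modulo a given number goes back to \cite{HA}, and was developed in \cite{CFN,MNS}. We prove the forms of these tools that we need, and we do not rely on the results of \cite{IR3}.

\section{Supertropical structures}

Our terminology is that of \cite{IR1,IR3}. A \textbf{supertropical semifield} is a commutative semiring $R=\tT\sqcup\tG\sqcup\{\zero\}$ of the following kind. The \textbf{tangible} elements $\tT$ form a group, the \textbf{ghosts} $\tG$ form a totally ordered group, and $\tG\cup\{\zero\}$ is an ideal. The map $a\mapsto a^\nu=a+a$ is multiplicative, fixes $\tG$, and sends $\tT$ onto $\tG$. We write $v(a)$ for $a^\nu$ in additive notation, call it the \textbf{value} of $a$, and put $v(\zero)=-\infty$. Addition is given by
\[
a+b=a\quad\text{if } v(a)>v(b),\qquad a+b=a^\nu\quad\text{if } v(a)=v(b).
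\]
So a finite sum equals its summand of largest value when there is only one, and is the ghost of that value otherwise. Averages of values are taken in the divisible hull of $\tG$.

The \textbf{extended tropical semiring} $\TT$ is the case where the values are the real numbers and each $x\in\mathbb R$ is the value of exactly one tangible element, denoted $\tg x$. The map $v$ is a homomorphism from $\TT$ onto the max-plus algebra. We write $a\preceq b$ when $b=a+c$ for some $c$. On $\TT$ this is a total order, compatible with both operations, in which $\tg x$ is followed by $\tg x^\nu$.

\section{Supertropical matrices}

\subsection{The weighted digraph}

The digraph $G_A$ of $A=(a_{i,j})\in M_n(R)$ has an edge $(i,j)$ of weight $a_{i,j}$ whenever $a_{i,j}\neq\zero$. A \textbf{path} may repeat vertices and may have length $0$. A \textbf{cycle} is a closed path of positive length, and a \textbf{scycle} is a simple cycle, taken up to rotation. An \textbf{arc} of a scycle is a simple path along it. Two paths \textbf{meet} if they share a vertex.

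We write $\ell(p)$ for the length of a path $p$, $w(p)$ for the product of the weights of its edges, and $v(p)=v(w(p))$. Then $(A^t)_{i,j}$ is the sum of the weights of the paths of length $t$ from $i$ to $j$. Those of largest value are called \textbf{dominant}. The edges of any path, counted with multiplicity, decompose into a simple path with the same ends and a family of scycles. Conversely, a cycle that meets $p$ can be inserted into $p$.

The \textbf{mean} of a cycle $C$ is $v(C)/\ell(C)$. For a weighted digraph $G$ containing a cycle, $\om=\om(G)$ denotes the largest mean. A cycle of mean $\om$ is \textbf{leading}, and the union of the leading scycles is the \textbf{leading graph} of $G$. The \textbf{deficit} of a path is
\[
d(p)=\om\,\ell(p)-v(p).
\]
Cycles have nonnegative deficit, and a cycle of deficit $0$ decomposes into leading scycles.

\begin{lem}\label{leading}
Every cycle $C$ in the leading graph is leading.
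\end{lem}
\begin{proof}
Complete each edge of $C$ to a leading scycle. The completing paths, in reverse order, form a closed path $C'$ with $d(C)+d(C')=0$. Both terms are nonnegative.
\end{proof}

Among any $q$ integers, some nonempty subfamily has sum divisible by $q$. We call it a \textbf{zero-sum} subfamily modulo $q$.

\begin{lem}\label{cut}
Mark $r\ge 0$ positions of a path $p$, and suppose that a vertex $u$ occurs more than $q+r$ times in $p$. Then one can delete from $p$ a nonempty family of cycles based at $u$, of total length divisible by $q$, without losing $u$ or any marked vertex.
\end{lem}
\begin{proof}
Consecutive occurrences of $u$ cut out at least $q+r$ cycles, and at least $q$ of them have no marked interior position. Take a zero-sum subfamily of these.
\end{proof}

Let $Z$ be a scycle of length $g$. A path meeting $Z$ is \textbf{$Z$-tight} if one cannot delete from it a nonempty family of cycles, of total length divisible by $g$, so that it still meets $Z$. By Lemma~\ref{cut}, a $Z$-tight path $p$ visits each vertex of $Z$ at most $g$ times and each other vertex at most $g+1$ times. In a digraph with $n$ vertices, therefore,
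\begin{equation}\label{tight}
\ell(p)\le g^2+(g+1)(n-g)-1=(g+1)(n-1).
\end{equation}

\subsection{Block triangular form}

A matrix $X$ is \textbf{irreducible} if $G_X$ is strongly connected. In general, ordering the strongly connected components of $G_X$ suitably puts $X$ in upper block triangular form $(X_{I,J})$.

\begin{defn}[{\cite[Definition~5.1]{IR3}}]
The matrix $X$ is in \textbf{tangibly stable block triangular form} if there are tangible $\beta_{I,J}$ such that $(X^2)_{I,J}=\beta_{I,J}X_{I,J}$ for all $I\le J$, where each $\beta_{I,J}$ is one of the $\beta_{L,L}$ with $I\le L\le J$.
\end{defn}

We call $m\ge1$ a \textbf{stable exponent} of $A$ if $X=A^m$ has this form after renumbering the indices. The stability index is the least stable exponent. We say that $m$ is \textbf{permanently stable} if moreover $(X^s)_{I,J}=\beta_{I,J}^{\,s-1}X_{I,J}$ for all $s\ge1$.

\section{Powers of matrices}

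\subsection{Paths through a leading scycle}

In this subsection, $G$ is a weighted digraph with $n$ vertices that contains a cycle, and $Z$ is a \emph{shortest} leading scycle of $G$, of length $g$. Fix vertices $i,j$ and a residue class modulo $g$. Let $\cP$ be the set of paths from $i$ to $j$ that meet $Z$ and have length in this class, and assume that $\cP\neq\emptyset$.

A path of least deficit in $\cP$ is called \textbf{optimal}. Optimal paths exist by \eqref{tight}, since deleting cycles does not raise the deficit. For $p\in\cP$, let $p[k]$ be the result of inserting $k$ turns of $Z$ at the first visit of $p$ to $Z$. We call $p$ \textbf{reduced} if this first visit is not immediately followed by a full turn of $Z$. Every member of $\cP$ is $p[k]$ for a unique reduced $p$ and a unique $k\ge0$, and $d(p[k])=d(p)$.

The first lemma is essentially the cycle removal estimate of \cite{MNS}.

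\begin{lem}\label{first}
A shortest optimal path $p$ is $Z$-tight and reduced, and $\ell(p)\le n^2-n+1$.
\end{lem}
\begin{proof}
Clearly $p$ is $Z$-tight, hence reduced. If $g<n$, then \eqref{tight} gives $\ell(p)\le n^2-n$.

Suppose that $g=n$. Decompose $p$ into a simple path $p_0$ and scycles, and discard zero-sum subfamilies of scycles modulo $n$ as long as possible. At most $n-1$ scycles remain, each of length at most $n-1$. If they all meet $p_0$, inserting them gives an optimal path of length at most $(n-1)+(n-1)^2$. Otherwise one of them, $C$, is disjoint from $p_0$, so $\ell(p_0)+\ell(C)\le n-1$. We then insert one turn of $Z$, followed by all the remaining scycles. This gives an optimal path of length at most $(n-1)+n+(n-2)(n-1)=n^2-n+1$.
\end{proof}

\begin{lem}\label{second}
If there is more than one reduced optimal path, then there are two of length at most $n^2-n+1+g$.
\end{lem}
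\begin{proof}
Let $p$ be a shortest optimal path. It is enough to find an optimal path of length at most $n^2-n+1+g$ that is not of the form $p[k]$. We distinguish four cases, and in each one we assume that the earlier ones do not hold.

\smallskip\noindent
\emph{Case 1: $p$ uses an edge outside $Z$ between two visits to $Z$.} Insert a turn of $Z$ at the last visit. The new path is reduced, differs from $p$, and has length $\ell(p)+g$, which suffices by Lemma~\ref{first}.

\smallskip
From now on the visits of $p$ to $Z$ form a single arc, so each vertex of $Z$ occurs at most once in $p$. In the next two cases we produce a path with more edges outside $Z$ than $p$ has, and such a path is not of the form $p[k]$.

\smallskip\noindent
\emph{Case 2: some leading scycle $Z'$ meets $p$ and is disjoint from $Z$.} Since $p$ is $Z$-tight, $\ell(p)\le g-1+(g+1)(n-g)$. Also $\ell(Z')\le n-g$. Inserting $g$ turns of $Z'$ gives an optimal path of length at most
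\[
n-1+2g(n-g)\le n-1+\tfrac12n^2\le n^2-n+1.
\]

\noindent
\emph{Case 3: some leading scycle $Z'\neq Z$ meets $Z$.} Then $g<n$. Otherwise an edge of $Z'$ outside $Z$, together with an arc of $Z$, would form a shorter scycle, which is leading by Lemma~\ref{leading}. Put $h=\ell(Z')$ and $\delta=\gcd(g,h)$.

We claim that no vertex $u$ occurs more than $\delta+1$ times in $p$. If one does, then $u$ lies outside $Z$. Mark a visit to $Z$, and use Lemma~\ref{cut} to delete cycles of total length divisible by $\delta$. These cycles avoid $Z$, so they have positive deficit because Case~2 does not hold. Inserting one turn of $Z$ and suitably many turns of $Z'$ restores the length modulo $g$. The result is a member of $\cP$ with deficit less than $d(p)$, a contradiction. Hence
\[
\ell(p)\le g-1+(\delta+1)(n-g)=n-1+\delta(n-g).
\]
Now insert $g/\delta$ turns of $Z'$ into $p$. If $Z'$ does not meet $p$, we first insert one turn of $Z$, and note that in this event $h\le n-1$. Either way, the added length is at most $g+g(n-1)/\delta$. The new path is optimal, of length at most $n-1+g+\phi(\delta)$, where
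\[
\phi(\delta)=\delta(n-g)+g(n-1)/\delta .
\]
The function $\phi$ is convex on $[1,g]$. Both $\phi(1)=n+g(n-2)$ and $\phi(g)\le\frac14n^2+n-1$ are at most $n^2-2n+2$, which gives the required bound.

\smallskip\noindent
\emph{Case 4: $Z$ is the only leading scycle that meets $p$ or $Z$.} Let $p'$ be a shortest reduced optimal path other than $p$. Suppose that $p'$ is not $Z$-tight. Deleting cycles then gives a shorter optimal path, which must be some $p[k]$ by the choice of $p'$. Each deleted cycle has deficit $0$ and meets $p[k]$, so it consists of turns of $Z$. Since the visits of $p[k]$ to $Z$ run consecutively along $Z$, we get $p'=p[k']$ with $k'>k$. This is impossible, as $p'$ is reduced. Hence $p'$ is $Z$-tight, and $\ell(p')\le(g+1)(n-1)\le n^2-n+1+g$.
\end{proof}

Let $W(t)_{i,j}$ be the sum of the weights of the paths of length $t$ from $i$ to $j$ that meet $Z$. Put $\theta=w(Z)$ if this is tangible. Otherwise let $\theta$ be any tangible element with $\theta^\nu=w(Z)$.

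\begin{prop}\label{oneterm}
For $t\ge n^2-n+2$ we have $W(t+g)=\theta\,W(t)$. Moreover, if the set $\cP$ for the residue class of $t$ is nonempty, then $v(W(t)_{i,j})=\om t-d^*$, where $d^*$ is the deficit of an optimal path.
\end{prop}
\begin{proof}
If $\cP$ is empty, the entries in question are $\zero$. Otherwise
\[
W(t)_{i,j}=\sum w(p)\,w(Z)^{(t-\ell(p))/g},
\]
summed over the reduced $p\in\cP$ with $\ell(p)\le t$. The term of $p$ has value $\om t-d(p)$. A length that is congruent to $t$ modulo $g$ and is at most $n^2-n+1+g$ is at most $t$. So if there are several reduced optimal paths, Lemma~\ref{second} shows that $W(t)_{i,j}$ is the ghost of value $\om t-d^*$.

If there is just one, $p$, then $\ell(p)<t$ by Lemma~\ref{first}, and $W(t)_{i,j}$ is the term of $p$. This term contains $w(Z)$ as a factor, so multiplying it by $w(Z)$ has the same effect as multiplying it by $\theta$. The same descriptions apply to $t+g$, and the assertion follows.
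\end{proof}

\subsection{The expansion of $A^t$}

Put $G_1=G_A$. As long as $G_k$ contains a cycle, choose a shortest leading scycle $Z_k$ of $G_k$, and remove its vertices to obtain $G_{k+1}$. This yields disjoint scycles $Z_1,\dots,Z_r$, with lengths $g_k$ and means $\om_1\ge\dots\ge\om_r$. Let $W_k(t)$ and $\theta_k$ be defined as above for $Z_k$ in $G_k$, where $W_k(t)$ is filled out with zeros to size $n\times n$.

\begin{theorem}\label{expansion}
Let $A\in M_n(R)$, where $R$ is any supertropical semifield. For every $t\ge n^2-n+2$,
\[
A^t=W_1(t)+\dots+W_r(t)\qquad\text{and}\qquad W_k(t+g_k)=\theta_kW_k(t).
\]
Here each $\theta_k$ is tangible of value $g_k\om_k$, and $g_1+\dots+g_r\le n$.
\end{theorem}
\begin{proof}
Since $G_{r+1}$ has no cycle, a path of length $t\ge n$ meets some $Z_k$. It contributes to $W_k(t)$ for the least such $k$, and to no other term. Now apply Proposition~\ref{oneterm} to each $G_k$.
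\end{proof}

The \textbf{ghost index} of $A$ is the least $t$, if there is one, such that $A^t$ has no tangible entry. Later powers then have none either.

\begin{cor}\label{ghostindex}
If all scycles of $G_A$ have the same mean and $A$ has a ghost index, then this index is at most $n^2-n+2$.
\end{cor}
\begin{proof}
Let $t\ge n^2-n+2$, and let $\pi$ be a common multiple of the $g_k$. Passing from $t$ to $t+\pi$ multiplies all the terms by tangible elements of one and the same value. This does not change which entries of the sum are tangible.
\end{proof}

\begin{example}\label{wielandt}
For $n\ge2$, take Wielandt's digraph \cite{Wi}, which is the scycle $(1,2,\dots,n,1)$ together with the edge $(n-1,1)$, and give each edge the weight $\one$. The number of cycles of length $t$ based at $n$ is $\sum\binom{a+b}{a}$, summed over all $a,b\ge0$ with $t=n+an+b(n-1)$. For $t_0=n^2-n+1$ the only solution is $a=0$, $b=n-1$, so $(A^{t_0})_{n,n}=\one$. For large $t$ there is a solution with $a,b\ge1$, and it follows that eventually all entries of $A^t$ equal $\one^\nu$. Thus the bound of Corollary~\ref{ghostindex} is attained.

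Furthermore, \emph{no} finite sum of sequences that are periodic up to tangible scalars can equal $A^t$ for all $t\ge t_0$. For if $\pi$ were a large common period, we would have $(A^{t_0+s\pi})_{n,n}=\sum_k c_k\xi_k^s$ with tangible $\xi_k$. This sum is $\one$ for $s=0$, and $\one^\nu$ for $s=1,2$. A term that has value $0$ at $s=1$ has value at most $0$ at $s=0$ and at $s=2$, hence value $0$ at $s=0$. So the sum would be a ghost at $s=0$ as well. The threshold in Theorem~\ref{expansion} is therefore optimal.
\end{example}

\section{The stability index}

From now on $R=\TT$, so that $\theta_k=\tg{g_k\om_k}$.

\begin{rem}
Some restriction on $R$ is needed for stable exponents to exist. Take $A=\left(\begin{smallmatrix}\one&b\\ b&a\end{smallmatrix}\right)$ with $a,b$ tangible and $v(b)<0$. Suppose either that $a$ has value $0$ and infinite order, or that $2v(b)<t\,v(a)<0$ for all $t\ge1$. Then the diagonal of $A^t$ is $(\one,a^t)$, and no exponent is stable.
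\end{rem}

\begin{defn}
The powers of $A$ are \textbf{$\pi$-regular from $T$} if, for all $i,j$ and all $t\ge T$, there is a real \textbf{rate} $\rho$ such that
\[
(A^{t+s\pi})_{i,j}=\tg{s\pi\rho}\,(A^t)_{i,j}\qquad\text{for all } s\ge0 .
\]
The \textbf{transient} $\tau=\tau(A)$ is the least $T\ge1$ for which this holds for some $\pi\ge1$.
\end{defn}

Among the nonzero terms $W_k(t)_{i,j}$, those with the largest $\om_k$ are called the \textbf{top terms}.

\begin{lem}\label{criterion}
There is $T\ge n^2-n+2$ such that, for all $t\ge T$ and all $i,j$, every nonzero term $W_k(t)_{i,j}$ that is not a top term has smaller value than $(A^t)_{i,j}$. Any such $T$ satisfies $\tau\le T$.
\end{lem}
\begin{proof}
Let $\pi$ be a common multiple of the $g_k$. On each residue class modulo $\pi$, Theorem~\ref{expansion} shows that $W_k(t)_{i,j}$ either vanishes or has value $\om_kt$ plus a constant. So $T$ exists. For $t\ge T$, each entry is the sum of its top terms, and the powers are $\pi$-regular from $T$.
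\end{proof}

Take each strongly connected component $K$ of $G_A$ that contains a cycle, and each strongly connected component $H$ of the leading graph of $K$. Form the greatest common divisor of the cycle lengths in $H$. The \textbf{period} $\gamma=\gamma(A)$ is the least common multiple of all these numbers, and is $1$ if there are none. For irreducible $A$, this is the cyclicity that appears in \cite{CDQV}.

\begin{prop}\label{period}
The powers of $A$ are $\gamma$-regular from $\tau$.
\end{prop}
\begin{proof}
Choose a common multiple $\pi$ of $\gamma$ and the $g_k$ such that the powers are $\pi$-regular from $\tau$. Fix $i,j$, and put $x_t=(A^t)_{i,j}$. When $t\ge\tau$ and $x_t\neq\zero$, let $\rho(t)$ be the rate, which depends only on $t$ modulo $\pi$. We claim that then
\[
x_{t+\gamma}\ne\zero,\qquad \rho(t+\gamma)\ge\rho(t),\qquad\text{and}\qquad \tg{\gamma\rho(t)}\,x_t\preceq x_{t+\gamma}\ \text{ if these rates are equal.}
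\]
Applying the claim successively to $t,t+\gamma,\dots,t+\pi-\gamma$ forces equality at every step, and proves the proposition.

By $\pi$-regularity, we may take $t$ as large as we like in its class. Put $\rho=\rho(t)$. By Lemma~\ref{criterion}, each dominant path for $x_t$ meets some $Z_k$ with $\om_k=\rho$. The component $K$ containing $Z_k$ has $\om(K)=\rho$. Otherwise the path would meet a cycle of mean greater than $\rho$, and inserting $s\pi$ turns of that cycle, for large $s$, would contradict the rate $\rho$.

Thus every dominant path meets the set $U$ of vertices in the leading graphs of the components $K$ with $\om(K)=\rho$. For all large $L$, each $u\in U$ lies on a cycle $C_u$ of length $L\gamma$ in such a leading graph, and $C_u$ has mean $\rho$ by Lemma~\ref{leading}. Fix such an $L$ with $L\gamma\equiv\gamma\pmod\pi$. Inserting $C_u$ at the first visit to $U$ is an injection from the dominant paths into the paths of length $t+L\gamma$. Therefore
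\[
\tg{L\gamma\rho}\,x_t\preceq x_{t+L\gamma}.
\]
Letting $t$ grow in its class gives the first two parts of the claim. When the rates are equal, cancelling $\tg{(L-1)\gamma\rho}$ gives the third.
\end{proof}

\begin{theorem}\label{index}
Let $A\in M_n(\TT)$.
\begin{enumerate}
\item[(i)] Every multiple $m\ge\tau$ of $\gamma$ is a permanently stable exponent.
\item[(ii)] Every stable exponent is a multiple of $\gamma$.
\item[(iii)] If $A$ is irreducible, its stable exponents are exactly the multiples $m\ge\tau$ of $\gamma$. In particular, its stability index is $\gamma\lceil\tau/\gamma\rceil$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Put $X=A^m$. By Proposition~\ref{period}, there are real $r_{i,j}$ such that $(X^s)_{i,j}=\tg{(s-1)r_{i,j}}X_{i,j}$ for all $s\ge1$. Suppose that $X_{i,j}\ne\zero$. Deleting and inserting cycles shows that $r_{i,j}=\lim_s v((X^s)_{i,j})/s$ is the largest of the numbers $\om(L)$, where $L$ runs over the components of $G_X$ that contain a cycle and meet a path from $i$ to $j$. This number depends only on the components $I\ni i$ and $J\ni j$, and each such $L$ satisfies $I\le L\le J$. So we may take $\beta_{I,J}=\tg{r_{i,j}}$, which is one of the $\beta_{L,L}=\tg{\om(L)}$. Zero blocks impose no condition.

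(ii) Let $m$ be stable, let $K$ be a component of $G_A$ containing a cycle, and let $B$ be the corresponding submatrix of $A$. If $K$ has a path from $a$ to $b$ of length divisible by $m$, then it has one from $b$ to $a$: complete the path to a closed path, and go round it $m$ times. Hence $B^m$ is a direct sum of diagonal blocks of $A^m$. Every vertex of $K$ lies on cycles with mean arbitrarily close to $\om(K)$, so each of these blocks has largest mean $m\,\om(K)$. This is then the value of its coefficient $\beta_{I,I}$, whence
\begin{equation}\label{semi}
B^{2m}=\tg{m\,\om(K)}\,B^m .
\end{equation}
If $u$ lies on a leading scycle of $K$ of length $h$, then $v((B^{hm})_{u,u})=hm\,\om(K)$. By \eqref{semi}, $v((B^{m})_{u,u})=m\,\om(K)$, so $u$ lies on a leading cycle of $K$ of length $m$. It follows that $\gamma$ divides $m$.

(iii) We may assume that $A$ is nonzero. If $m$ is stable, then \eqref{semi} holds with $B=A$. Thus $A^{t+m}=\tg{m\om}A^t$ for all $t\ge m$, and $m\ge\tau$. Now use (i) and (ii).
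\end{proof}

\begin{rem}\label{accident}
For reducible matrices, a stable exponent need not be permanently stable. Take the upper triangular $3\times3$ matrix with diagonal $\tg1,\tg2,\tg0$, with $a_{1,3}=\tg0$ and $a_{1,2}=a_{2,3}=\tg{-1}$. The exponent $1$ is stable, with $\beta_{1,3}=\tg1$, but the $(1,3)$ entry eventually grows at rate $2$.
\end{rem}

\section{Bounds for the transient}

Multiplying $A$ by a tangible scalar changes neither $\tau$ nor $\gamma$. We assume that $n\ge2$, and that the values of the nonzero entries lie in $[0,M]$, with $M>0$. We call $A$ \textbf{integral} if these values and $M$ are integers. In that case, two scycles of lengths $g,h$ with different means have means that differ by at least
\begin{equation}\label{gap}
\gcd(g,h)/(gh).
\end{equation}

When deficits are taken with respect to $\om$, we write $x=\om/M\in[0,1]$. Each edge has deficit at most $xM$.

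\begin{lem}\label{arc}
If a scycle has length $c$ and mean $\om-\eps$, with $\eps\ge0$, then each of its arcs has deficit at most $c\,x(1-x)M+c\,\eps$.
\end{lem}
\begin{proof}
An arc of length $l$ has deficit at most $lxM$. Looking at the rest of the scycle, we see that its deficit is also at most $c\eps+(c-l)(1-x)M$. Average the two bounds with the weights $1-x$ and $x$.
\end{proof}

\subsection{Irreducible matrices}

Let $A$ be irreducible, and put $\om=\om(G_A)$. Let $\om-\Delta$ be the largest mean of a cycle disjoint from the leading graph. If there is no such cycle, we put $\Delta=\infty$.

A long path that stays near a non-leading scycle can be improved by a detour to a leading one. The length of the detour matters only modulo the greatest common divisor of the two lengths, and the next lemma estimates its cost.

\begin{lem}\label{detour}
Let $Z$ be a leading scycle of length $g$, and let $Z'$ be a scycle disjoint from $Z$, of length $h$ and mean $\om-\eps$. Put $\delta=\gcd(g,h)$ and
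\[
\kappa=\min\Big\{\frac{(n+3)^2}{8},\ \frac{2\,(n+1)^3}{27}\cdot\frac{\delta}{gh}\Big\}.
\]
Then some cycle $D$ meets both $Z$ and $Z'$, and satisfies
\[
\delta\mid\ell(D),\qquad \ell(D)\le\tfrac12n^2,\qquad d(D)\le\kappa M+\delta h\eps .
\]
\end{lem}
\begin{proof}
Put $s=g+h\ge2\delta$ and $c=n+1-s$, so that $c-1$ vertices lie outside $Z\cup Z'$. Take a shortest path from $Z'$ to $Z$ and a shortest path from $Z$ to $Z'$, and call their edges \emph{links}. Each of the two paths has its interior outside $Z\cup Z'$, and has length at most $c$. Join them by an arc of $Z$ and an arc of $Z'$ to form a cycle $D_0$. Then $\ell(D_0)\le2n-s$, so
\[
\delta\,\ell(D_0)\le2\delta(n-\delta)\le\tfrac12n^2 .
\]
Each cycle $D$ constructed below has length at most $\delta\,\ell(D_0)$. By Lemma~\ref{arc},
\begin{equation}\label{D0}
d(D_0)\le x\big(2c+s(1-x)\big)M+h\eps .
\end{equation}

Put $u=s(1+x)/2\le n$. Then $2c+s(1-x)=2(n+1-u)$ and $ghx\le s^2x/4\le u^2/4$. Hence
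\[
gh\,x\big(2c+s(1-x)\big)\le\tfrac12u^2(n+1-u)\le\tfrac2{27}(n+1)^3 .
\]
So $\delta$ turns of $D_0$ give the second bound in the definition of $\kappa$.

For the first bound, decompose $D_0$ into scycles. Each vertex of $Z\cup Z'$ is visited at most once by $D_0$, so a scycle $S$ of the decomposition contains each of the two arcs either entirely or not at all. At most $c-1$ links of $S$ end outside $Z\cup Z'$, and $S$ has one further link for each of $Z,Z'$ that it meets.

Suppose that some $S$ meets both $Z$ and $Z'$. Then
\[
d(S)\le x\big(c+1+s(1-x)\big)M+h\eps=x(n+2-sx)M+h\eps .
\]
We let $D$ consist of $\delta$ turns of $S$. This suffices, since
\[
\delta x(n+2-sx)\le\tfrac12sx(n+2-sx)\le\tfrac18(n+2)^2 .
\]

Otherwise every $S$ has at most $c$ links, so that $d(S)\le x(n+1-sx)M+h\eps$. Also $d(D_0)\le2x(n+1-sx)M+h\eps$, by \eqref{D0}. Take $\delta-1$ copies of the whole decomposition, and discard zero-sum subfamilies modulo $\delta$ as long as possible. At most $\delta-1$ scycles remain, of total length congruent to $-\ell(D_0)$ modulo $\delta$. Insert them into $D_0$ to obtain $D$. Then $d(D)\le(\delta+1)x(n+1-sx)M+\delta h\eps$, and
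\[
(\delta+1)x(n+1-sx)\le\tfrac12(sx+2)(n+1-sx)\le\tfrac18(n+3)^2.\qedhere
\]
\end{proof}

\begin{theorem}\label{irr}
If $A$ is irreducible, then
\[
\tau\le n^2+\max\Big\{\frac{n^2}2,\ \frac{(n+3)^2}{8}\cdot\frac M\Delta\Big\}.
\]
If $A$ is also integral, then $\tau\le n^2+\frac2{27}(n+1)^3M$.
\end{theorem}
\begin{proof}
Let $p$ be a path of length $t\ge n^2$ that meets no $Z_k$ with $\om_k=\om$. Then every cycle formed from edges of $p$ has positive deficit. By Lemma~\ref{criterion}, it suffices to show that $p$ is not dominant once $t$ exceeds the asserted bound minus $1$.

Suppose first that $p$ meets a leading scycle $C$. By \eqref{tight}, $p$ is not $C$-tight. Deleting cycles and replacing them by turns of $C$ gives a path of the same length and smaller deficit.

So assume that $p$ is disjoint from the leading graph. Let $Z=Z_1$ have length $g$. Among the scycles formed from edges of $p$, let $Z'$ have the largest mean $\om-\eps$, and let $h$ be its length. Then $\eps\ge\Delta$. Take $\delta$, $\kappa$ and $D$ from Lemma~\ref{detour}. We show that $p$ is not dominant if
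\begin{equation}\label{long}
t>n^2-2+\max\{n^2/2,\ \kappa M/\eps\}.
\end{equation}

Delete cycles from $p$ until a $Z'$-tight path $p_0$ remains. Write $t=\ell(p_0)+qh$, so that $d(p)\ge d(p_0)+qh\eps$. As $p$ avoids $Z$, \eqref{tight} gives $\ell(p_0)\le(h+1)(n-g-1)$. Consequently
\[
qh-(g+1)h\ \ge\ t-(hn+n-g-1)\ \ge\ t-(n^2-2)\ >\ \max\{n^2/2,\ \kappa M/\eps\}.
\]
Since $\delta$ divides $\ell(D)$, there are integers $a,b$ with $1\le a\le g/\delta$ and $qh=ah+\ell(D)+bg$. The last inequality shows that $b\ge0$. Insert into $p_0$ first $a$ turns of $Z'$, then $D$, and then $b$ turns of $Z$. The new path has length $t$. Since $a+\delta\le g/\delta+\delta\le g+1$, its deficit is at most
\[
d(p_0)+(g+1)h\eps+\kappa M\ <\ d(p_0)+qh\eps\ \le\ d(p).
\]
Thus $p$ is not dominant.

The first assertion follows from \eqref{long}, because $\kappa M/\eps\le\frac18(n+3)^2M/\Delta$. In the integral case, \eqref{gap} gives $\kappa M/\eps\le\frac2{27}(n+1)^3M$. This last quantity is at least $n^2/2$, by the inequality of the means applied to $n/2,\,n/2,\,1$.
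\end{proof}

In particular, the proof shows that every nonzero entry of a high power of an irreducible matrix has rate $\om$. This gives a way to bound $\tau$ from below.

\begin{lem}\label{lower}
Let $A$ be irreducible, with a unique leading scycle $Z$, and let $Z'$ be a scycle of length $h$ and mean $\om-\eps<\om$. Suppose that every cycle that meets both $Z$ and $Z'$, and has length divisible by $h$, has deficit at least $E$. Then $\tau>E/\eps-h$.
\end{lem}
\begin{proof}
Let $t$ be the least multiple of $h$ with $t\ge\tau$, and let $u$ be a vertex of $Z'$. The dominant cycles of length $t+sh\gamma$ at $u$ have a deficit that does not depend on $s\ge0$. It is at most $t\eps$, as one sees for $s=0$ by going round $Z'$. It is at least $E$, since for large $s$ the dominant cycles meet $Z$. Hence $\tau+h>t\ge E/\eps$.
\end{proof}

All the edges in the following examples are tangible.

\begin{example}\label{exreal}
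Let $n=4q+1$ with $q\ge1$, and let $0<\Delta\le M$. Take disjoint scycles $Z,Z'$ of length $q$, whose edges have values $M$ and $M-\Delta$ respectively. Arrange the other $2q+1$ vertices in a simple path $y$. Add an edge from the end of $y$ to each of $Z,Z'$, and an edge from each of $Z,Z'$ to the start of $y$. Give these four edges, and the edges of $y$, the value $0$.

There are just two further scycles, $Y$ through $y$ and $Z$, and $Y'$ through $y$ and $Z'$. Each has $2q+2$ edges of value $0$. We choose the points of attachment so that $\ell(Y)\equiv1$ and $\ell(Y')\equiv0\pmod q$. Then $\om=M$, and the gap is $\Delta$. In the decomposition of a cycle as in Lemma~\ref{lower}, $Y'$ occurs at least once, and the number of copies of $Y$ is a positive multiple of $q$. So we may take $E=(q+1)(2q+2)M$, and we obtain
\[
\tau>\frac{(n+3)^2}{8}\cdot\frac M\Delta-q .
\]
Letting $\Delta\to0$ shows that the coefficient in Theorem~\ref{irr} is exact for these $n$.
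\end{example}

\begin{example}\label{exint}
Let $n\ge3$, and let $M\ge1$ be an integer. Put $h=\lfloor(n+1)/3\rfloor$, $g=h+1$ and $c=n-2h\ge1$. Take disjoint scycles $Z,Z'$ of lengths $g,h$. In each of them, one edge has value $M-1$ and the others have value $M$. Join a vertex of $Z$ to a vertex of $Z'$ by a chain of $c$ cycles of length $2$, whose edges have value $0$. This uses exactly $n$ vertices. (Cycles of consecutive lengths serve the same purpose in an example of Even and Rajsbaum; see \cite{CFN}.)

Here $\om=M-1/g$ and $\eps=1/(gh)$. A cycle meeting both $Z$ and $Z'$ uses the whole chain, so we may take $E=2c\,\om$. Thus $\tau>2cghM-h(2c+1)$. The product $cgh$ equals $h^3-h$, $h^2(h+1)$ or $h(h+1)^2$, according as $n+1$ is $3h$, $3h+1$ or $3h+2$. In each case $cgh\ge\frac1{27}(n+1)^3-\frac13(n+1)$, so
\[
\tau\ \ge\ \tfrac2{27}(n+1)^3M-\tfrac23(n+1)M-n^2 .
\]
\end{example}

In both examples $\gamma\le n$. By Theorem~\ref{index}, their stability index therefore lies between $\tau$ and $\tau+n$.

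\subsection{Reducible matrices}

In a reducible matrix a detour need not exist, and the transient can be longer. Let $\Delta_0$ be the least positive difference between the means of two disjoint scycles, with $\Delta_0=\infty$ if there is none.

\begin{theorem}\label{red}
For every $A$,
\[
\tau\le n^2+\Big(\frac{n^2}4+2n\Big)\frac M{\Delta_0}.
\]
If $A$ is integral, then $\tau\le\frac{27}{1024}n^4M+2n^3M$.
\end{theorem}
\begin{proof}
We apply Lemma~\ref{criterion}. Fix $i,j$ and $t\ge n^2-n+2$. Let $W_k(t)_{i,j}$ be a top term, and let $l$ be an index with $\eps=\om_k-\om_l>0$. Write $Z=Z_k$, $g=g_k$ and $h=g_l$. We work in $G_k$, with $\om=\om_k$. By Proposition~\ref{oneterm}, the top term has value $\om t-d^*$. Deleting cycles shows that $v(W_l(t)_{i,j})\le\om_lt+(n-1)M$. So the term $W_l(t)_{i,j}$ has smaller value than the top term as soon as
\begin{equation}\label{cross}
t\ge(d^*+nM)/\eps .
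\end{equation}

To bound $d^*$, choose an optimal path $p$ with as few edges outside $Z$ as possible. Let $e$ be the number of vertices outside $Z$ that it visits. By Lemma~\ref{cut}, each of them occurs at most $g+1$ times.

An \emph{excursion} is a subpath of positive length, other than an edge of $Z$, that has its ends on $Z$ and no interior vertex on $Z$. An excursion from $a$ to $b$ forms a cycle together with the arc of $Z$ from $b$ to $a$. Hence its deficit is at least that of the arc from $a$ to $b$. If $p$ had $g$ excursions, we could replace a nonempty family of them by arcs without changing $\ell(p)$ modulo $g$, contrary to the choice of $p$. So there are at most $g-1$ excursions.

It follows that $p$ has at most $(g+1)e+g$ edges outside $Z$, and that its edges in $Z$ form at most $g$ runs. Full turns of $Z$ have deficit $0$, so Lemma~\ref{arc} applies to each run, and
\begin{equation}\label{dstar}
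\begin{split}
d^*/M&\le x\big((g+1)e+g\big)+g^2x(1-x)\\
&=gx(e+g-gx)+x(e+g)\ \le\ \tfrac14(e+g)^2+n .
\end{split}
\end{equation}
Since $e+g\le n$ and $\eps\ge\Delta_0$, the first assertion follows from \eqref{cross}.

Now let $A$ be integral, and put $\delta=\gcd(g,h)$, so that $1/\eps\le gh/\delta$. If $p$ avoids $Z_l$, then $e+g\le n-h$. By \eqref{dstar}, the right side of \eqref{cross} is then at most
\[
gh\Big(\frac{(n-h)^2}4+2n\Big)M\le\Big(\frac{h(n-h)^3}4+\frac{n^3}2\Big)M\le\Big(\frac{27}{1024}n^4+\frac{n^3}2\Big)M .
\]

If $p$ meets $Z_l$, mark one visit to $Z$ and one to $Z_l$. Apply Lemma~\ref{cut} with $q=\delta$ until each vertex occurs at most $\delta+2$ times. Then restore the length modulo $g$ by inserting fewer than $g/\delta$ turns of $Z_l$. This shows that $d^*\le(\delta+2)nM+gh\eps$. So the right side of \eqref{cross} is at most
\[
\frac{\delta+3}{\delta}\,gh\,nM+gh\ \le\ n^3M+\frac{n^2}4 .
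\]
Both estimates, even after rounding up, are within the asserted bound, and so is $n^2-n+2$.
\end{proof}

\begin{example}\label{exred}
Let $g\ge5$ be odd, let $h$ be prime to $g$, and put $f=(g-1)/2$, which is also prime to $g$. Take a scycle $Z$ of length $g$ and mean $\om\ge M/2$, in which the $f-1$ edges following a vertex $a$ have value $0$. An edge of value $0$ from the end of this arc back to $a$ creates a scycle $Y$ of length $f$. Take also a disjoint scycle $Z'$, of length $h$ and mean $\om-\eps<\om$.

Add two vertices $i,j$ and four edges of value $0$. One edge goes from $i$ to $a$, and one goes to $j$ from the vertex $f-2$ steps after $a$. The other two go from $i$ to $Z'$ and from $Z'$ to $j$, and are placed so that the paths from $i$ to $j$ through $Z'$ have lengths divisible by $h$. Then $\gamma=gh$.

Let $t$ be a positive multiple of $gh$. The path of length $t$ from $i$ to $j$ through $Z'$ has deficit at most $t\eps+(h+1)M$, and its deficit tends to infinity with $t$. A path from $i$ to $j$ through $Z$, with $\alpha$ turns of $Y$, has length congruent to $(\alpha+1)f$ modulo $g$, and deficit $(\alpha+1)f\om$. Its length can be $t$ only if $g$ divides $\alpha+1$, and $\alpha=g-1$ is possible for all large $t$. So for large $t$ the dominant paths have deficit $gf\om\ge gfM/2$.

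For a permanently stable exponent $m$, the dominant paths of length $sm$ must therefore have this deficit for every $s\ge1$. Taking $s=1$ gives
\begin{equation}\label{redlow}
m\ \ge\ \Big(\frac{g(g-1)}4-h-1\Big)\frac M\eps .
\end{equation}
By Theorem~\ref{index}(i), the same bound holds for $\tau+gh$. We specialize in two ways, adding isolated vertices as needed.

\begin{enumerate}
\item[(i)] Take $h=1$, $\om=M/2$, $\eps\le M/4$, and $g\in\{n-3,n-4\}$. Then $\Delta_0=\eps$, and $\tau\ge\big(\frac14n^2-O(n)\big)M/\Delta_0$.
\smallskip

\item[(ii)] Let $M\ge1$ be an integer. Choose $\eta\in\{1,2\}$ and $h$ with $\eta\equiv h\equiv M\pmod2$, and put $g=3h-2/\eta$, which is odd. Give the edges integer values in $[0,M]$ so that
\[
v(Z)=\frac{gM+3\eta}2,\qquad v(Z')=\frac{hM+\eta}2 .
\]
This is possible because $\eta\le M$, and $(g+3)/2$ edges of $Z$ are unrestricted. Then $h\,v(Z)-g\,v(Z')=1$, so $g$ and $h$ are coprime and $\eps=1/(gh)$. With $h$ as large as $g+h+2\le n$ allows, we have $h=\frac14n-O(1)$ and $g=\frac34n-O(1)$. Hence \eqref{redlow} gives
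\[
\tau\ \ge\ \tfrac{27}{1024}n^4M-O(n^3M).
\]
\end{enumerate}
\end{example}

\begin{cor}
Among integral $n\times n$ matrices with values in $[0,M]$, the largest transient is
\[
\tfrac2{27}(n+1)^3M+O(nM+n^2)
\]
for irreducible matrices, and
\[
\tfrac{27}{1024}n^4M+O(n^3M)
\]
for arbitrary matrices, with absolute implied constants. These statements, Theorems~\ref{irr} and~\ref{red}, and the lower bounds of Examples~\ref{exreal}, \ref{exint} and~\ref{exred} hold for max-plus matrices as well.
\end{cor}
\begin{proof}
Combine Theorems~\ref{irr} and~\ref{red} with Examples~\ref{exint} and~\ref{exred}. The upper bounds pass to the max-plus algebra under the homomorphism $v$, and the lower bounds use only the values of the entries.
\end{proof}

\end{document}
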